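\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def \P {{\mathbb P}}
\def \E {{\mathbb E}}
\def \R {{\mathbb R}}
\def \Z {{\mathbb Z}}
\def \cE {{\mathcal E}}
\def \cN {{\mathcal N}}
\def \d {\mathrm d}
\def \Per {\operatorname{Per}}

\begin{document}

\title[The segment minimizes the extinction time]{The segment minimizes the extinction time of the contact process at large infection rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mountford, Mourrat, Valesin and Yao proved that the mean extinction time of the contact process on a tree of bounded degree with $n$ vertices is at least $e^{cn}$, whenever the infection rate $\lambda$ exceeds the critical rate of $\Z$. We find the optimal form of this bound for all $\lambda$ above an absolute constant. For every $n$, and with no restriction on the degrees, the line segment is the unique connected graph with $n$ vertices that minimizes the mean extinction time. Each additional leaf gains a factor of at least $e^{1/(2\lambda)}$. In particular, the best constant $c$ is the Durrett--Schonmann rate of the segment, which we show to be $\log(\lambda/2)+(1+o(1))/(4\lambda)$.
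\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite graph and let $\lambda>0$. The contact process on $G$ is the Markov process $(\xi_t)_{t\ge0}$ on the subsets of $V$ with generator
$$
\Omega f(\xi)=\sum_{x\in\xi}\big(f(\xi\setminus\{x\})-f(\xi)\big)+\lambda\sum_{x\in\xi}\sum_{y\sim x}\big(f(\xi\cup\{y\})-f(\xi)\big).
$$
The set $\xi_t$ represents the infected part of a population. Each of its members recovers at rate $1$ and infects each neighbor at rate $\lambda$. The \emph{extinction time} $\tau_G$ is the first time at which the process started from $V$ is empty. General references are \cite{Li85,Li99}.

The best understood case is that of the segment $P_n$ with $n$ vertices. Let $\lambda_c$ be the critical rate of the process on $\Z$. For $\lambda<\lambda_c$, the time $\tau_{P_n}$ is of order $\log n$ \cite{DL88}. For $\lambda>\lambda_c$, Durrett and Schonmann \cite{DS88} showed that it is exponentially large, with a rate
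$$
\gamma(\lambda)=\lim_{n\to\infty}\frac1n\log\E[\tau_{P_n}]\in(0,\infty).
$$
Exponential rates also exist for boxes \cite{Mo99}, regular trees \cite{CMMV14} and several random graphs \cite{SV21}. Sharp asymptotics are known for stars \cite{Jo24}.

A bound that does not depend on the shape of the graph was obtained by Mountford, Mourrat, Valesin and Yao \cite{MMVY}. Write $\Lambda(n,d)$ for the set of trees with $n$ vertices and degrees at most $d$. They proved that for $\lambda>\lambda_c$ and $d\ge2$ there is $c>0$ such that, for large $n$,
\begin{equation}\label{e:mmvy}
\min_{T\in\Lambda(n,d)}\E[\tau_T]\ge e^{cn}.
\end{equation}
Schapira and Valesin \cite{SV17} then proved the lower bound $\exp(c_\varepsilon n/(\log n)^{1+\varepsilon})$ for all connected graphs and all $\varepsilon>0$. Both arguments split the tree recursively and lose a factor at each step, so they identify neither the best constant nor the worst graph.

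\medskip

In this paper we determine both, provided that $\lambda$ exceeds a constant that depends neither on the size of the graph nor on its degrees.

\begin{theorem}\label{t:main}
There exists $\lambda_0<\infty$ such that the following holds for every $\lambda\ge\lambda_0$ and every $n\ge2$. If $G$ is a connected graph with $n$ vertices that has a spanning tree with $\ell$ leaves, then
$$
\E[\tau_G]\ \ge\ e^{(\ell-2)/(2\lambda)}\ \E[\tau_{P_n}].
$$
Moreover, $\E[\tau_G]=\E[\tau_{P_n}]$ only if $G$ is a segment.
\end{theorem}

\begin{theorem}\label{t:rate}
Let $\lambda\ge\lambda_0$. Every connected graph $G$ with $n$ vertices satisfies
$$
\E[\tau_G]\ge e^{\gamma(\lambda)(n-1)}\qquad\text{and}\qquad \P[\tau_G\le t]\le t\,e^{-\gamma(\lambda)(n-1)}\quad(t\ge0).
$$
For every $d\ge2$, the supremum of the constants $c$ for which \eqref{e:mmvy} holds is $\gamma(\lambda)$. As $\lambda\to\infty$,
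$$
\gamma(\lambda)=\log\frac\lambda2+\frac{1+o(1)}{4\lambda}.
$$
\end{theorem}

The comparison is delicate because all trees of a given size behave in the same way to leading order in $\lambda$. The next result shows this for bounded degrees. It also shows that a gain of order $1/\lambda$ per leaf is the most one can have in Theorem~\ref{t:main}. Set
$$
\phi(d)=\frac12\sum_{j=1}^d\frac1j-\frac2d,\qquad\text{so that}\quad\phi(1)=-\frac32,\quad\phi(2)=-\frac14,\quad\phi(3)=\frac14 .
$$

\begin{theorem}\label{t:exp}
Fix $d\ge2$. As $\lambda\to\infty$, uniformly over $n\ge3$ and $T\in\Lambda(n,d)$,
$$
\log\E[\tau_T]=(n-1)\log\frac\lambda2-\frac1\lambda\sum_{x\in T}\phi(\deg x)+o\Big(\frac n\lambda\Big).
$$
\end{theorem}

Holme and Tupikina \cite{HT18} computed mean extinction times exactly for all connected graphs with at most eight vertices, and observed the order $\lambda^{n-1}$. Their formula for $P_3$ agrees with Theorem~\ref{t:exp}.

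We expect the segment to be extremal for every $\lambda>\lambda_c$. We do not prove this: the range $\lambda_c<\lambda<\lambda_0$ remains open, and we have not computed a value for $\lambda_0$. A monotone coupling cannot settle the question, since $\tau_G$ need not dominate $\tau_{P_n}$ stochastically, whatever the value of $\lambda$ (Remark~\ref{r:nocoupling}).

\medskip

We now describe the proofs and the plan of the paper. For large $\lambda$, extinction on a tree typically uses one recovery per vertex, with no transmission along an edge between the recoveries of its endpoints. Each edge then contributes a factor $2/\lambda$, whatever the tree. The shape enters through the correction $1+\phi(d)/\lambda$ at a vertex of degree $d$, and the concavity of $\phi$ singles out the segment. The main task is to control the errors uniformly, both along long segments and at vertices of huge degree.

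Section~\ref{s:remind} collects known facts. In Section~\ref{s:cuts}, we describe extinction through the trace of a separating surface on the time line of a vertex, which we call a \emph{cut}. This plays the role of the dual contours used on the segment in \cite{DS88}. From an inequality of van den Berg, H\"aggstr\"om and Kahn \cite{BHK06}, we deduce that no cut is more likely to be respected by a branch of the tree than a half-line. This comparison is exact, so it can be used at arbitrarily many branches at once. In Section~\ref{s:tame}, we bound the probability of complicated cuts by induction on the branch. In Section~\ref{s:vertex}, we use these bounds to factorize the mean extinction time over the branches at any given vertex. The theorems follow in Section~\ref{s:end}, where we replace each branch by a segment and put these segments end to end.

\medskip

\noindent\textbf{Notations.} We set $\delta=1/\lambda$ and always assume that $\delta$ is small enough. The letters $c,C$ denote positive constants that depend neither on $\delta$ nor on the graph. The symbol $o(\cdot)$ refers to $\delta\to0$ and is uniform over the graphs considered. We write $|\cdot|$ for the number of vertices of a graph and for the Lebesgue measure of a subset of $\R$, and we put $H_x=(-\infty,x)$.

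\section{A reminder on Harris systems and correlation inequalities}\label{s:remind}

It is convenient to change the unit of time so that transmissions have rate $1$. A \emph{Harris system} then consists of independent Poisson processes on $\R$: a process $D^x$ of \emph{marks} of rate $\delta$ for each vertex $x$, and a process of \emph{arrows} $x\to y$ of rate $1$ for each ordered pair of neighbors. An \emph{infection path} moves forward in time, may follow arrows, and avoids the marks. The infected set consists of the vertices reached by infection paths from the initial set. The law of the system is invariant under time translations, and under reversing time together with all arrows.

In this unit the extinction time is $\tau'_G=\lambda\tau_G$. We put $r(G)=1/\E[\tau'_G]$, so that $\E[\tau_G]=\delta/r(G)$. Monotonicity in the initial set gives $\P[\tau'_G>mt]\le\P[\tau'_G>t]^m$ for integers $m$. Hence
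\begin{equation}\label{e:attr}
\P[\tau'_G\le t]\le t\,r(G).
\end{equation}
We use Harris' inequality and the multivariate Mecke formula for Poisson processes without further comment; see \cite{LP18}.

\begin{proposition}\label{p:hit}
There is $c_0>0$ with the following property. Let $\delta\le1/3$, and let $v$ be a vertex of a connected graph with $n$ vertices. From any initial set, the probability that the process is alive at time $R$ without having visited $v$ is at most $(1-c_0)^{\lfloor c_0R/n\rfloor}$.
\end{proposition}

\begin{proof}
For $\lambda=3>\lambda_c$, the process on $\{0,\dots,m\}$ started from $\{0\}$ reaches $m$ by time $m/c_0$ with probability at least $c_0$, for some $c_0>0$ independent of $m$ \cite[Section~2.2]{SV17}. This remains true when marks are erased. Apply it repeatedly along a path from an infected vertex to $v$.
\end{proof}

We next consider independent bond percolation on a finite directed graph. We write $X\not\to Y$ if no open directed path leads from the set $X$ to the set $Y$.

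\begin{proposition}[{\cite[Theorem~1.3 and its directed version in Section~3]{BHK06}}]\label{p:bhk}
Conditionally on $X\not\to Y$, any two increasing functions of the set of vertices reached from $X$ are positively correlated.
\end{proposition}

We need the following consequence, whose proof follows that of \cite[Theorem~1.5]{BHK06}. Call \emph{entrances} the vertices with no incoming edge and \emph{exits} those with no outgoing edge. Assume that no vertex is isolated and that no edge is almost surely open.

\begin{lemma}\label{l:lattice}
For sets $X$ of entrances and $Y$ of exits, let $\Phi(X,Y)=\P[X\not\to Y]$. Then
$$
\Phi(X_1,Y_1)\,\Phi(X_2,Y_2)\le\Phi(X_1\cup X_2,Y_1\cap Y_2)\,\Phi(X_1\cap X_2,Y_1\cup Y_2).
$$
\end{lemma}

\begin{proof}
The claim is that $\log\Phi$ is supermodular in $(X,Y^c)$. Since $\Phi>0$, it suffices to check this for each pair of coordinates. Let $\mathcal C$ be the set reached from $X$. For two exits $f,f'$, apply Proposition~\ref{p:bhk} to the events $\{f\notin\mathcal C\}$ and $\{f'\notin\mathcal C\}$. For two entrances, reverse the edges.

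Now take an entrance $e\notin X$ and an exit $f\notin Y$. On $X\not\to Y$, an open path from $e$ to $Y$ must avoid $\mathcal C$, and the edges outside $\mathcal C$ are unbiased given $\mathcal C$. So $\P[e\not\to Y\mid\mathcal C]$ is an increasing function of $\mathcal C$, and it is negatively correlated with $\{f\notin\mathcal C\}$. This gives
$$
\Phi(X\cup e,Y\cup f)\,\Phi(X,Y)\le\Phi(X\cup e,Y)\,\Phi(X,Y\cup f).\qedhere
$$
\end{proof}

\section{Branches and cuts}\label{s:cuts}

A \emph{cut} is a set of the form
$$
S=(-\infty,t_0)\cup(b_1,t_1)\cup\dots\cup(b_k,t_k),\qquad t_0<b_1<t_1<\dots<b_k<t_k,\quad k\ge0,
$$
possibly with some of the points $b_j$ added. We call $(t_{j-1},b_j)$ its \emph{gaps}, $(b_j,t_j)$ its \emph{islands} and $b_j$ its \emph{up-steps}. Each gap or island $I$ has one up-step as an endpoint, which we denote by $b(I)$. We measure how far $S$ is from a half-line by
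\begin{gather*}
\sigma(S)=\min_x|S\triangle H_x|,\qquad A(S)=\sum_{j=1}^k\min(b_j-t_{j-1},\,t_j-b_j,\,1),\\
\Per(S)=\frac19\int_S\int_{S^c}e^{-|s-t|/3}\,\d s\,\d t,\qquad \cE(S)=\frac1{48}\min(\sigma(S),1)^2\,(1+\Per(S)).
\end{gather*}

\begin{lemma}\label{l:geom}
Let $S$ be a cut with $k$ islands, and write $\sigma=\sigma(S)$ and $A=A(S)$.
\begin{enumerate}
\item There is $m\in\R$ such that $|S\triangle H_x|\ge\max(\sigma,|x-m|)$ for all $x$.
\item The functions $\sigma$ and $\Per$ are $1$-Lipschitz for the distance $|S\triangle S'|$, and $\Per(S)\le2k+1$.
\item We have $c\min(A,A^2)\le\cE(S)\le\frac1{16}\min(\sigma,\sigma^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $m=t_0+\sum_j(t_j-b_j)$ and note that $|S\setminus H_x|-|H_x\setminus S|=m-x$. The Lipschitz bounds are immediate. The pairs $s<t$ on opposite sides of a given boundary point of $S$ contribute at most $1$ to $\Per(S)$, which completes (2). In particular $\Per(S)\le1+\sigma$, and the upper bound in (3) follows.

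For the lower bound, it suffices to show that $A\le\sigma$ and $A\le C\Per(S)$. On $(t_{j-1},t_j)$, any half-line disagrees with $S$ on the whole gap or on the whole island, so $A\le\sigma$. Let $A_i$ be the part of the sum $A$ coming from the $b_j\in[i,i+1)$. Both $S$ and $S^c$ have measure at least $A_i$ in $[i-1,i+2]$, and one of them has measure at least $3/2$ there. Pairs in this window thus contribute at least $cA_i$ to $\Per(S)$. Sum over $i\in\Z$.
\end{proof}

A \emph{branch} $B$ is a finite tree with root $w$, together with an edge from $w$ to an outside vertex $v$, its \emph{base}. The base is not counted in $|B|$. The Harris system of $B$ includes the arrows between $v$ and $w$, but not the marks of $v$. If $w$ has $d\ge0$ children, they are the roots of $d$ branches $B_1,\dots,B_d$ with base $w$, the \emph{sub-branches} of $B$. We make three definitions.
\begin{itemize}
\item An interval $(s,t)$ is an \emph{excursion} of $B$ if there are an arrow $v\to w$ at time $s$, an infection path in $B$ from $(w,s)$ to $(w,t)$, and an arrow $w\to v$ at time $t$.
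\item $B$ \emph{respects} a cut $S$ if it has no excursion $(s,t)$ with $s\in S$ and $t\notin S$.
\item $B$ \emph{spans} a gap $I$ of $S$ if an arrow $v\to w$ at a time in $S$ is followed by an infection path in $B$ to $(w,b(I))$. It \emph{spans} an island $I$ if an infection path in $B$ from $(w,b(I))$ leads to an arrow $w\to v$ at a time outside $S$.
\end{itemize}
For a set $J$ of gaps and islands of $S$, let $u_B(S;J)$ be the probability that $B$ respects $S$ and spans every element of $J$. We write $u_B(S)=u_B(S;\varnothing)$ and $u_B=u_B(H_0)$.

\begin{lemma}\label{l:rearr}
For every branch $B$ and every cut $S$,
$$
u_B(S)\le u_B\qquad\text{and}\qquad u_B\ge2\delta(1-2\delta)\prod_{i=1}^du_{B_i}.
$$
In particular, $u_B\ge\delta^{|B|}$.
\end{lemma}

\begin{proof}
We begin with the second bound. Put $U=\prod_iu_{B_i}$. Call $x\in D^w$ good if the sub-branches respect $H_x$ and there is no arrow $v\to w$ in $H_0\setminus H_x$ and no arrow $w\to v$ in $H_x\setminus H_0$. If a good mark exists, then $B$ respects $H_0$. The mean number of good marks is $\delta U\int e^{-|x|}\d x=2\delta U$. The mean number of pairs of good marks is at most $\frac12\delta^2U\iint e^{-\max(|x|,|y|)}\d x\,\d y=4\delta^2U$. Bonferroni's inequality gives the bound.

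For the first bound, restrict the Harris system to a bounded time interval, and divide this interval into short cells. Build a directed graph with one copy of each vertex of $B$ per cell. The edge from $x$ in one cell to $x$ in the next is open if the first cell contains no mark of $x$. The edge from $x$ to a neighbor $y$ in the next cell is open if it contains an arrow $x\to y$. Represent $v$ by one entrance and one exit per cell. Applying Lemma~\ref{l:lattice}, and letting the mesh go to $0$ and then the interval to $\R$, we obtain for any two cuts
\begin{equation}\label{e:super}
u_B(S_1)\,u_B(S_2)\le u_B(S_1\cup S_2)\,u_B(S_1\cap S_2).
\end{equation}
If $S$ has $k\ge2$ islands, take $S_1=S$ and $S_2=H_{t_1}$. The union has $k-1$ islands and the intersection has one. By induction, it is enough to treat the cuts $S_a=H_0\cup(a,t)$, with $t$ fixed and $0\le a\le t$. Applying \eqref{e:super} to $S_a$ and $S_a+h$, and using translation invariance, we get
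$$
u_B(S_a)^2\le u_B(S_{a-h})\,u_B(S_{a+h})\qquad(0\le h\le\min(a,t-a)).
$$
So the continuous function $a\mapsto u_B(S_a)$ is log-convex on $[0,t]$. It equals $u_B$ at both endpoints.
\end{proof}

We now explain how cuts arise. Let $B_1,\dots,B_d$ be disjoint branches with a common base $w$ and roots $w_1,\dots,w_d$. A \emph{route} from $s$ to $t$ is a set obtained from $[s,t]$ by removing finitely many disjoint excursions of these branches. Thus $(w,s)$ is joined to $(w,t)$ by an infection path if and only if some route from $s$ to $t$ avoids $D^w$.

Let $X\subset\R$ be unbounded below and let $Y\subset\R$ be unbounded above. A set $M\subset\R$ \emph{blocks} if it meets every route from $X$ to $Y$. Below, $X$ and $Y$ will be either Poisson processes independent of $D^w$ and of the $B_i$, or two half-lines lying on either side of $M$.

Let $M=\{t_0<\dots<t_k\}\subset D^w$ be a minimal blocking set, and put $Q_j=(t_{j-1},t_j)$. Let $F^+$ be the set of times reached from $X$ by a route avoiding $M$. Let $F^-$ be the set of times from which $Y$ is reached by such a route.

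\begin{lemma}\label{l:cut}
For $j=1,\dots,k$ in turn, one can define times $b_j^-<b_j^+$ in $Q_j$ and choose $b_j\in\{b_j^-,b_j^+\}$ freely, so that the cut $S'=H_{t_0}\cup\bigcup_j(b_j,t_j)$ has the following properties. (We include $b_j$ in $S'$ when $b_j=b_j^+$.)
\begin{enumerate}
\item Each $B_i$ respects $S'$. Moreover, $X\subset F^+\subset S'$ and $Y\subset F^-\subset\R\setminus S'$.
\item We have $b_j^-=\max(F^-\cap Q_j)$. If $b_j=b_j^-\notin Y$, then for some $i$ there is an arrow $w\to w_i$ at time $b_j$, and $B_i$ spans the island $(b_j,t_j)$.
\item If $b_j=b_j^+\notin X$, then for some $i$ there is an arrow $w_i\to w$ at time $b_j$, and $B_i$ spans the gap $(t_{j-1},b_j)$.
\end{enumerate}
The $B_i$ still respect $S'$ and span these intervals after the arrows at times $b_1,\dots,b_k$ are erased.
\end{lemma}

\begin{proof}
The sets $F^+$ and $F^-$ are disjoint, with $H_{t_0}\subset F^+$ and $(t_k,\infty)\subset F^-$. By minimality, for each $j$ some route from $X$ to $Y$ meets $M$ only at $t_j$. Hence both $F^+$ and $F^-$ meet every $Q_j$. We have $F^-\cap Q_j=(t_{j-1},b_j^-]$, where $b_j^-$ either lies in $Y$ or starts an excursion that ends in $F^-$.

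Suppose that $S'$ has been built up to $t_{j-1}$, and that so far it contains $F^+$ and avoids $F^-$. Let $b_j^+$ be the first time in $Q_j$ that lies in $X$ or ends an excursion started in $S'\cap H_{t_{j-1}}$. This time exists and is at most $\min(F^+\cap Q_j)$. It is not in $F^-$, so $b_j^-<b_j^+$. With either choice of $b_j$, the set $S'$ still contains $F^+$ and avoids $F^-$.

An excursion started in $S'$ cannot end in $F^-$, so it ends before $t_k$. If it ends in $Q_j$, then either it started in the island of $Q_j$, or it ends no earlier than $b_j^+$. In both cases it ends in $S'$. This proves (1)--(3).

Finally, the erased arrows either leave $w$ at times outside $S'$ or enter $w$ at times in $S'$. Such arrows play no part in the definition of spanning.
\end{proof}

\section{Tame branches}\label{s:tame}

Let $h(B)$ be the number of vertices of $B$ with at most one child, so that $h(B)\ge(|B|+1)/2$. Define
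$$
\omega_B(S)=\max\Big(\delta^{2h(B)/3},\ \min\big(1,(32/\sigma(S))^2\big)\Big),\qquad\psi(x)=(1+x)^{-4}.
$$
Let $K$ be a large absolute constant, to be fixed in the proof of Proposition~\ref{p:tame}. The constants $C$ do not depend on $K$ until then.

Let $B$ be a branch with base $v$ and root $w$, and let $S$ be a cut. Let $X$ be the set of times in $S$ of arrows $v\to w$, and let $Y$ be the set of times outside $S$ of arrows $w\to v$. Then $\Pi=X\cup Y$ is a Poisson process of rate $1$. The branch $B$ respects $S$ if and only if $D^w$ blocks, for these $X,Y$ and the sub-branches of $B$.

We say that $B$ is \emph{$z$-tame} if the following three conditions hold.
\begin{enumerate}
\item[(T1)] $u_B\le z$.
\item[(T2)] For all $S$ and $J$,
$$
u_B(S;J)\le(1+\delta^{1/4})\,z\,e^{-\cE(S)}\,\omega_B(S)\prod_{I\in J}K\psi(|I|).
$$
\item[(T3)] For $S=H_0$, the probability that $D^w$ blocks but no single point of $D^w$ does is at most $\delta^{1/11}z$.
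\end{enumerate}

\begin{proposition}\label{p:tame}
Suppose that the sub-branches $B_1,\dots,B_d$ of $B$ are $z_i$-tame, and let $Z=\prod_iz_i$. Then $B$ satisfies \textup{(T2)} and \textup{(T3)} for every $z$ such that
\begin{equation}\label{e:cond}
z\ge(1-\delta^{1/2})\,2\delta\,e^{\delta d/10}Z.
\end{equation}
\end{proposition}

We first combine the bounds for $d$ branches. Put
$$
\kappa_d=\delta\min(d+1,1/\delta)^{9/10}\le\delta^{1/10},\qquad\eta=c_1\delta/\kappa_d,
$$
where $c_1\le1$ is at most half of the constant $c$ in Lemma~\ref{l:geom}(3). Since $xe^x\le e^{2x}-1$, for every constant $C$ there is $d_0$, independent of $\delta$, such that
\begin{equation}\label{e:hub}
C\kappa_de^{\delta d/20}\le e^{\delta d/10}-1\qquad(d\ge d_0).
\end{equation}

\begin{lemma}\label{l:prod}
If $B_1,\dots,B_d$ are $z_i$-tame and $Z=\prod_iz_i$, then
$$
\prod_iu_{B_i}(S;J_i)\le CZe^{\delta d/20}\,e^{-\eta dA(S)}\prod_i\Big(\omega_{B_i}(S)\prod_{I\in J_i}2K\psi(|I|)\Big).
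$$
\end{lemma}

\begin{proof}
Let $\theta=\min(1,(1+\delta^{1/4})e^{-\cE(S)})$. We claim that
$$
u_{B_i}(S;J_i)\le z_i\,\theta\,\omega_{B_i}(S)\prod_{I\in J_i}2K\psi(|I|).
$$
If $J_i\ne\varnothing$, this follows from (T2). If $J_i=\varnothing$, it follows from (T1), (T2) and Lemma~\ref{l:rearr}, because $\omega_{B_i}(S)<1$ forces $\sigma(S)>32$ and hence $\theta<1$.

Write $A=A(S)$. By Lemma~\ref{l:geom}(3), either $A\le C\delta^{1/8}$ or $\theta\le e^{-c_1\min(A,A^2)}$. As $\eta\le c_1$, in both cases $\log\theta\le-\eta A+C\eta(\delta^{1/8}+\eta)$. It remains to note that $d\eta(\delta^{1/8}+\eta)\le2+2\delta^{41/40}d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tame}]
Fix $S$ and $J$, and suppose that $B$ respects $S$ and spans every $I\in J$. Almost surely, there are arbitrarily early points of $X$ and arbitrarily late points of $Y$ that lie in no excursion of the $B_i$. Indeed, this happens at a point preceded by a mark at every vertex of the $B_i$, with no arrow of the $B_i$ in between. So a finite subset of $D^w$ blocks. Choose one of least cardinality, $M=\{t_0<\dots<t_k\}$. The spanning events imply that
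\begin{equation}\label{e:span}
b(I)\in F^-\ \text{ for islands }I\in J,\qquad b(I)\in F^+\ \text{ for gaps }I\in J.
\end{equation}

Consider first the case $k=0$. The sub-branches respect $H_{t_0}$. The set $S\triangle H_{t_0}$ contains no point of $\Pi$, and by \eqref{e:span} it contains every $I\in J$. Put $s=\max(\sigma(S),\sum_{I\in J}|I|)$. By Lemma~\ref{l:geom}(1), this case has probability at most
$$
\delta Z\int e^{-\max(s,|x|)}\,\d x=2\delta Z(1+s)e^{-s}\le2\delta Z\,e^{-\min(s,s^2)/4}.
$$
We have $e^{-\min(s,s^2)/16}\le e^{-\cE(S)}$ and $e^{-\min(s,s^2)/16}\le\omega_B(S)$. If $K$ is large enough, we also have $e^{-\min(s,s^2)/8}\le\prod_{I\in J}K\psi(|I|)$. So the probability of the case $k=0$ is at most
\begin{equation}\label{e:k0}
2\delta Z\,e^{-\cE(S)}\omega_B(S)\prod_{I\in J}K\psi(|I|).
\end{equation}

Now let $k\ge1$. We apply Lemma~\ref{l:cut} with the rule
\begin{equation}\label{e:rule}
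b_j=b_j^-\ \text{ if }Q_j\cap Y=\varnothing\text{ or }b_j^-\in S,\qquad b_j=b_j^+\ \text{ otherwise}.
\end{equation}
With this rule $b_j\notin Y$. So either $b_j\in X$, or the lemma provides a sub-branch that spans the gap or the island at $b_j$. We call that gap or island \emph{certified}.

The points $t_0<b_1<\dots<t_k$ divide $\R$ into open intervals, which we call \emph{stretches}. We count $H_{t_0}$ as an island and $(t_k,\infty)$ as a gap. Points of $\Pi$ in islands belong to $X$, and points of $\Pi$ in gaps belong to $Y$. In particular, no stretch has a point of $\Pi$ in $S\triangle S'$. A stretch is \emph{sparse} if it contains at most one point of $\Pi$. We write $\Delta=|S\triangle S'|$.

\smallskip
\noindent\emph{Step 1: covering the elements of $J$.}
Let $I\in J$ be an island of $S$. By \eqref{e:span}, $b(I)\notin S'$, so every island of $S'$ that meets $I$ has its up-step $b_j$ in $I$. For such $j$ we have $b(I)\le b_j^-\le b_j$ by Lemma~\ref{l:cut}(2). Hence $b_j^-\in S$, and the island $(b_j,t_j)$ is certified.

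Let $I\in J$ be a gap of $S$. Then $b(I)\in S'$, so every gap of $S'$ that meets $I$ has its up-step $b_j$ in $I$, outside $S$. If $b_j=b_j^+$, this gap is certified. If $b_j=b_j^-$, then $Q_j\cap Y=\varnothing$ and the gap is sparse.

For $I\in J$, consider the certified stretches of the same kind as $I$ (gap or island) with up-step in $I$, and let $n_I$ be their number. We have shown that $I$ is covered, up to finitely many points, by these stretches, the sparse stretches and $S\triangle S'$. If $n_I\ge1$, we declare the longest of the $n_I$ stretches to be \emph{spent on $I$}. Its factor $\psi$ will be used to produce the factor $\psi(|I|)$.

\smallskip
\noindent\emph{Step 2: pinning.}
Call a stretch \emph{loose} if it is not sparse, and is either uncertified or spent. The two unbounded stretches are loose. The loose stretches split the points $t_0,b_1,\dots,t_k$ into \emph{groups}. We claim that each group contains a point $x$, its \emph{pin}, of one of the following types.
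\begin{enumerate}
\item[1.] For some $I\in J$, the point $x$ is the up-step of $S'$ in $I$ closest to $b(I)$. The interval between $x$ and $b(I)$ is then contained in $S\triangle S'$.
\item[2.] On one side of $x$, the nearest point $y$ of $\Pi$ is not an up-step of $S'$, and exactly one of $x,y$ lies in $S$. We call $y$ the \emph{partner} of $x$.
\end{enumerate}
If the group contains some $b_j\in X$, then $Q_j$ meets $Y$ by \eqref{e:rule}, and $b_j$ is a pin of type 2 with partner on its left. Assume that this is not the case. Let $W$ and $W'$ be the loose stretches on the left and on the right of the group.

Suppose that $W$ is a gap $(t_{j-1},b_j)$. If it is uncertified, then $b_j=b_j^-$. Since $W$ meets $Y$, \eqref{e:rule} gives $b_j\in S$, so $b_j$ is a pin of type 2. If $W$ is spent on $I$, let $x$ be the last up-step of $S'$ in $I$. The islands between $b_j$ and $x$ lie in $S\triangle S'$ and are sparse. By Step 1, the gaps between them are sparse or certified, and they are not spent. So $x$ belongs to the group and is a pin of type 1.

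Suppose that $W'$ is an island $(b_j,t_j)$. If it is spent on $I$, then in the same way the first up-step of $S'$ in $I$ is a pin of type 1. If it is uncertified, then $b_j=b_j^+$, so $Q_j$ meets $Y$. The nearest point of $\Pi$ to the left of $b_j$ is in $Y$, and the nearest to the right is in $X\cap W'$. One of them is a partner for $b_j$.

In the remaining case, $W$ is an island and $W'$ is a gap. Between the last point of $\Pi$ in $W$ and the first in $W'$, inclusive, some point of $X$ is directly followed in $\Pi$ by a point of $Y$. Some $t_j$ of the group lies between these two points, and one of them is a partner for $t_j$. The claim is proved.

Distinct pins of type 1 use distinct elements of $J$. A loose stretch contains at least two points of $\Pi$. Hence distinct pins of type 2 have distinct partners, and the intervals joining them to their partners are disjoint.

\smallskip
\noindent\emph{Step 3: the Mecke formula.}
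A \emph{pattern} records the following discrete information:
\begin{itemize}
\item for each $j$, the edge and the direction of the arrow at time $b_j$;
\item which stretches are sparse and which are spent;
\item the pins, their types and the sides of their partners;
\item the subset of $J$ used by the pins of type 1.
\end{itemize}
For given $k$ there are at most $C^k(d+1)^k2^{|J|}$ patterns. Fix one, and apply the Mecke formula to the marks $t_j$, the arrows at the times $b_j$ and the partners. We only integrate over positions compatible with Steps 1 and 2.

Once these points are erased, the sub-branches respect $S'$ and span their certified stretches. The probability of this is bounded by Lemma~\ref{l:prod}. Independently, what remains of $\Pi$ has no point in $S\triangle S'$, at most one point in each sparse stretch, and no point between a pin and its partner. By H\"older's inequality, these three conditions hold together with probability at most
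$$
e^{-\Delta/3}\prod_{W\text{ sparse}}2e^{-|W|/6}\prod_{x\text{ of type 2}}e^{-|x-y|/3}.
$$
Integrating over the partner $y$ replaces $e^{-|x-y|/3}$ by at most $\nu(x)$, where $\nu\le6$ and $\int\nu=18\Per(S)$.

We split $e^{-\Delta/3}$ into four factors $e^{-\Delta/12}$. For $I\in J$, let $f_I$ be the measure of the part of $I$ covered by $S\triangle S'$ and the sparse stretches. Let $g_I$ be the length of the stretch spent on $I$, or $0$ if there is none. By Step 1, $1+|I|\le(1+f_I)(1+n_I)(1+g_I)$. Since $\sum_In_I\le k$, the first factor gives
$$
e^{-\Delta/12}\prod_{W\text{ sparse}}e^{-|W|/12}\prod_{W\text{ spent}}\psi(|W|)\le16^kC^{|J|}\prod_{I\in J}\psi(|I|).
$$
For the other three, we use Step 2, Lemma~\ref{l:geom}(2) and the identity $h(B)=\sum_ih(B_i)+\mathbf 1_{d\le1}$:
\begin{align*}
e^{-\Delta/12}&\le\prod_{x\text{ of type 1}}e^{-|x-b(I)|/12},\\
e^{-\Delta/12}&\le C^ke^{-(1+\Per(S))/12}\le C^ke^{-\cE(S)}e^{-\Per(S)/16},\\
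e^{-\Delta/12}\prod_i\omega_{B_i}(S')&\le C\chi_d\,\omega_B(S).
\end{align*}
Here $\chi_d=\delta^{-2/3}$ if $d\le1$, and $\chi_d=1$ otherwise.

Including the number of patterns, the integrand is therefore at most
$$
(CK)^k\delta^{k+1}Ze^{\delta d/20}\chi_d\,e^{-\cE(S)}\omega_B(S)\,C^{|J|}\prod_{I\in J}\psi(|I|)
$$
times
\begin{equation}\label{e:left}
e^{-\Per(S)/16}\,(d+1)^ke^{-\eta dA(S')}\prod_{W\text{ not loose}}\psi(|W|)\prod_{x\text{ of type 1}}e^{-|x-b(I)|/12}\prod_{x\text{ of type 2}}\nu(x).
\end{equation}

\smallskip
\noindent\emph{Step 4: integration.}
Let $\alpha$ and $\beta$ be the lengths of the gap and of the island at $b_j$. Then
$$
(d+1)e^{-\eta d\min(\alpha,\beta,1)}\le\frac2\eta\big(1+\eta de^{-\eta d\alpha}+\eta de^{-\eta d\beta}\big).
$$
Insert this in \eqref{e:left} for each $j$ and expand. In each of the $3^k$ terms, a stretch carries at most one exponential density. Merge the groups that are separated by a stretch carrying such a density. Keep one pin in each merged group, and bound the factors of the other pins by $6$.

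As variables of integration, take the remaining pins and the lengths of the stretches inside the merged groups. Each length contributes at most $1$, and each pin of type 1 at most $24$. If there are $m\le2k+1$ pins of type 2, they are ordered in time, so together they contribute at most
$$
\frac{(18\Per(S))^m}{m!}\le288^m\,e^{\Per(S)/16}.
$$
Hence the integral of \eqref{e:left} is at most $(C/\eta)^k$.

Since $\delta/\eta=\kappa_d/c_1$, the case $k\ge1$ has probability at most
\begin{equation}\label{e:k1}
\delta Ze^{\delta d/20}\chi_d\,e^{-\cE(S)}\omega_B(S)\prod_{I\in J}C_0\psi(|I|)\ \sum_{k\ge1}(C_0K\kappa_d)^k,
\end{equation}
where $C_0$ does not depend on $K$. We now fix $K\ge C_0$, large enough for \eqref{e:k0}. The series is at most $C\kappa_d$, because $\kappa_d\le\delta^{1/10}$.

Taking $S=H_0$ and $J=\varnothing$ in \eqref{e:k1}, and using \eqref{e:cond}, we obtain the bound $C\chi_d\kappa_dz\le C\delta^{1/10}z$. This proves (T3). Finally, the sum of \eqref{e:k0} and \eqref{e:k1} is at most \eqref{e:k0} multiplied by
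$$
1+C\chi_d\kappa_de^{\delta d/20}\le(1+\delta^{3/10})\,e^{\delta d/10}.
$$
Here we used \eqref{e:hub} for $d\ge d_0$, and $\chi_d\kappa_d\le C\delta^{1/3}$ for $d<d_0$. With \eqref{e:cond}, this proves (T2).
\end{proof}

The bound on the case $k=0$ with $S=H_0$ is exactly $2\delta\prod_iu_{B_i}$ if we keep the $u_{B_i}$ instead of the $z_i$. So by (T3) and Lemma~\ref{l:rearr}, every $z$-tame branch satisfies
\begin{equation}\label{e:lead}
2\delta(1-2\delta)\prod_iu_{B_i}\le u_B\le2\delta\prod_iu_{B_i}+\delta^{1/11}z.
\end{equation}

\section{The extinction time seen from a vertex}\label{s:vertex}

Throughout this section, $T$ is a tree with $n\ge3$ vertices, and $v$ is a vertex of degree $d$. We denote by $B_1,\dots,B_d$ the branches with base $v$, and by $w_1,\dots,w_d$ their roots. We assume that each $B_i$ is $z_i$-tame for some $z_i\le(7\delta)^{|B_i|}$. We put $U=\prod_iu_{B_i}$ and $Z=\prod_iz_i$, so that $\delta^{n-1}\le U\le Z\le(7\delta)^{n-1}$.

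\begin{proposition}\label{p:vertex}
\begin{enumerate}
\item There is an absolute constant $d_1$ such that $r(T)\le\delta Ze^{\delta d/5}$ whenever $d\ge d_1$.
\item For each fixed $d$, uniformly in everything else,
$$
\delta U(1+\phi(d)\delta)-o(\delta^2Z)\le r(T)\le\delta Z\big(1+\phi(d)\delta+o(\delta)\big).
$$
\end{enumerate}
\end{proposition}

Here a bounded set of times \emph{blocks} if it meets every route on the line of $v$ that starts before it and ends after it. Let $p(t)$ be the probability that $D^v\cap[0,t]$ blocks. We use the two time scales
$$
L=n^2\delta^{-5/4},\qquad R=n^2\delta^{-1/8},
$$
and note that $R/L=o(\delta)$. The next two lemmas estimate $p$.

\begin{lemma}\label{l:count}
The mean number of blocking singletons in $D^v\cap[0,t]$ is $\delta tU$. For $k\ge1$, consider the minimal blocking sets $M\subset D^v$ with $k+1$ points and with $\min M\in[0,t]$. The sum of $1+\operatorname{diam}M$ over these sets has mean at most $\delta tZe^{\delta d/20}(C\kappa_d)^k$.
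\end{lemma}

\begin{proof}
The set $\{x\}$ blocks if and only if all the branches respect $H_x$. This gives the first claim.

For the second, apply Lemma~\ref{l:cut}, choosing $b_j=b_j^+$ if $b_j^+$ is in the second half of $Q_j$ and $b_j=b_j^-$ otherwise. Then the longer of the gap and the island at $b_j$ is spanned by one of the $d$ branches. We have $1+\operatorname{diam}M\le\prod_j(1+|Q_j|)$. By the Mecke formula and Lemma~\ref{l:prod}, the mean is at most
$$
C\delta tZe^{\delta d/20}\Big(2K\delta\int_0^\infty(1+s)\,\psi(s/2)\int_0^sd\,e^{-\eta d\min(\alpha,s-\alpha,1)}\,\d\alpha\,\d s\Big)^k.
$$
The inner integral is at most $(2+s)/\eta$.
\end{proof}

\begin{lemma}\label{l:first}
For fixed $d$, uniformly over $t\in[L,2L]$,
$$
p(t)=\delta t\,\big[U(1+\phi(d)\delta)+o(\delta Z)\big].
$$
\end{lemma}

\begin{proof}
In this proof, constants may depend on $d$. Fix a large number $\rho$; we let $\delta\to0$ first and $\rho\to\infty$ afterwards. Let $\pi(s)$ be the probability that $\{0,s\}$ blocks. Let $q(s)$ be the probability that $\{0\}$ and $\{s\}$ both block. Then $\{0,s\}$ is a minimal blocking set with probability $\pi(s)-2U+q(s)$.

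\smallskip
\noindent\emph{Step 1: reduction to $\pi$.}
If $\{0\}$ and $\{s\}$ block, every branch respects the cut $H_0\cup(s/2,s)$, for which $\sigma=s/2$. By (T2), $q(s)\le CZ(s^{-2}+\delta^{2h/3})$, where $h=\sum_ih(B_i)$ is an integer with $h\ge n/2$. In particular $h\ge2$ and $L\delta^{2h/3}=o(1)$. Therefore
\begin{equation}\label{e:q}
\int_\rho^{2L}q(s)\,\d s\le CZ/\rho+o(Z),\qquad\int_0^{2L}q(s)\,\d s\le CZ.
\end{equation}

We count subsets of $D^v\cap[0,t]$. Let $\cN_1$ be the number of blocking singletons, and let $\cN_2$ be the number of minimal blocking pairs of diameter at most $\rho$. Let $\cN_3$ be the number of all other minimal blocking sets. Let $\cN_{11}$ and $\cN_{111}$ count the pairs and the triples of blocking singletons with diameter at most $\rho$. Then
\begin{equation}\label{e:N}
\E[\cN_1+\cN_2-\cN_{11}]=\delta tU+\delta^2t\int_0^\rho(\pi(s)-2U)\,\d s+o(\delta^2tZ),
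\end{equation}
where the error comes from the ends of $[0,t]$. Moreover, $\E[\cN_{111}]\le\delta^3t\rho^2U$, and Lemma~\ref{l:count} gives $\E[\cN_3]\le C\delta^2tZ(1/\rho+\delta)$.

If a blocking singleton has $j$ others within distance $\rho$ before it, assign it the weight $1-j+\binom j2\ge0$. The first blocking singleton has weight $1$. Hence $p(t)\le\E[\cN_1-\cN_{11}+\cN_{111}+\cN_2+\cN_3]$.

For a lower bound, apply Bonferroni's inequality to the sets counted by $\cN_1+\cN_2$. We must subtract the mean number of pairs of such sets. Pairs of singletons contribute at most $\E[\cN_{11}]+\delta^2t\int_\rho^{2L}q$. Any other pair involves at least three marks. Erasing all arrows at $v$ in the convex hull of a blocking set makes each point of that hull a blocking singleton. So by Harris' inequality, two given sets of diameter at most $\rho$, with first points at distance $s$, both block with probability at most $e^{4d\rho}q(s)$. Since $q\le Z$, \eqref{e:q} shows that these other pairs contribute $o(\delta^2tZ)$.

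Thus $p(t)$ differs from \eqref{e:N} by at most $C\delta^2tZ/\rho+o(\delta^2tZ)$.

\smallskip
\noindent\emph{Step 2: replacing each branch by one vertex.}
Let $s\le\rho$ and $a=\log\lambda$. Say that $B_i$ is \emph{simple at} $x\in[-a,a]$ if $x$ is the only mark of $w_i$ in $[-2a,2a]$ and the sub-branches of $B_i$ respect $H_x$. Let $U_i$ be the product of the numbers $u$ over these sub-branches. Simplicity is independent of the arrows between $v$ and $w_i$. By \eqref{e:lead}, it has density
$$
\delta U_ie^{-4a\delta}\,\d x=\big(\tfrac12u_{B_i}+o(z_i)\big)\,\d x.
$$
If $\{0,s\}$ blocks, then for each $i$ the event $E_i$ occurs that no excursion of $B_i$ contains $[0,s]$. This event does not depend on the arrows between $v$ and $w_i$ during $(0,s)$. When there are no such arrows, it implies that $B_i$ respects $H_0$. Hence $\P[E_i]\le e^{2s}z_i$, and by (T3),
$$
\P[E_i,\ B_i\text{ is not simple}]\le e^{2s}\big(\delta^{1/11}z_i+\delta U_i(2e^{-a}+8a\delta)\big)=o(z_i).
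$$
The probability that $B_i$ is simple, but has no arrow $v\to w_i$ in $(-2a,-a)$ or no arrow $w_i\to v$ in $(a,2a)$, is also $o(z_i)$.

Suppose that $B_i$ is simple at $x_i$ and has both of these arrows. Replace $B_i$ by the single vertex $w_i$, with $x_i$ as its only mark on the whole line. This does not change whether $\{0,s\}$ blocks. Indeed, no excursion contains $x_i$ in either system, the excursions within $[-2a,2a]$ are the same, and the two arrows allow any longer excursion to be shortened.

Let $N(s)$ be the probability that $\{0,s\}$ blocks in this reduced system, integrated over $\R^d$ against $\prod_i\frac12\d x_i$. The integrand is at most $\prod_ie^{-\operatorname{dist}(x_i,[0,s])}$. We conclude that, uniformly over $s\le\rho$,
$$
\pi(s)=UN(s)+o(Z).
$$

\smallskip
\noindent\emph{Step 3: computation.}
It remains to show that $\int_0^\infty(N(s)-2)\,\d s=\phi(d)$. In the reduced system, call an arrow $w_i\to v$ before $x_i$ a source, and an arrow $v\to w_i$ after $x_i$ a sink. A set blocks if and only if it meets every interval from a source to a later sink.

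If there is no source in $(0,s)$, then $\{0,s\}$ blocks exactly when $\{0\}$ does. This case has weight $\prod_i\frac12\int e^{-|x_i|}\d x_i=1$. Otherwise, let $\alpha$ be the first source in $(0,s)$. It comes from some $w_i$ with $x_i>\alpha$. Put $S=H_0\cup(\alpha,s)$. The condition is then that there is no further source outside $S$ and no sink in $S$, which has probability $\prod_je^{-|S\triangle H_{x_j}|}$. With $\beta=s-\alpha$ and $y=e^{-\beta}$,
$$
\frac12\int_\R e^{-|S\triangle H_x|}\,\d x=y+(1-y)e^{-\alpha},\qquad\frac12\int_\alpha^\infty e^{-|S\triangle H_x|}\,\d x=\Big(1-\frac y2\Big)e^{-\alpha}.
$$
Hence $N(s)=1+\int_0^sm(\alpha,s-\alpha)\,\d\alpha$, where
$$
m(\alpha,\beta)=d\Big(1-\frac y2\Big)e^{-\alpha}\big(y+(1-y)e^{-\alpha}\big)^{d-1}.
$$
We have $|m(\alpha,\beta)-de^{-d\alpha}|\le Ce^{-\alpha-\beta}$, and $\int_0^\infty m\,\d\alpha=(1-y/2)(1+y+\dots+y^{d-1})$. Therefore
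\begin{align*}
\int_0^\infty(N(s)-2)\,\d s&=\iint\big(m(\alpha,\beta)-de^{-d\alpha}\big)\,\d\alpha\,\d\beta-\int_0^\infty e^{-ds}\,\d s\\
&=\sum_{j=1}^{d-1}\frac1j-\frac12\sum_{j=1}^d\frac1j-\frac1d=\phi(d).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:vertex}]
We begin with the lower bound on $r(T)$. Let $\varepsilon=(1-c_0)^{\lfloor c_0R/n\rfloor}$, and note that $\varepsilon=o(\delta^{n+1})$. Suppose that some infection path runs from time $-R$ to time $L+R$. We apply Proposition~\ref{p:hit} twice, first backward in time and then forward. Except on an event of probability $2\varepsilon$, there is then an infection path from $\{v\}\times[-R,0]$ to $\{v\}\times[L,L+R]$, and $D^v\cap[0,L]$ does not block. By \eqref{e:attr},
$$
(L+2R)\,r(T)\ge\P[\tau'_T\le L+2R]\ge p(L)-2\varepsilon.
$$
Lemma~\ref{l:first} now gives the lower bound in (2).

For the upper bounds, write $p(L+R)\le\bar p=\delta LZ\,\Xi$, with $\Xi$ chosen as follows. For fixed $d$, Lemma~\ref{l:first} allows $\Xi=1+\phi(d)\delta+o(\delta)$. For $d\ge d_1$, Lemma~\ref{l:count} allows
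$$
\Xi=(1+R/L)\big(1+C\kappa_de^{\delta d/20}\big).
$$
If $d_1$ is large enough, this is at most $(1+o(\delta))e^{\delta d/10}$, by \eqref{e:hub}. In both cases $\bar p=o(\delta)$, since $n\ge3$ and $Z\le(7\delta)^{n-1}$. In both cases, we also have $\kappa_de^{\delta d/20}\le C\,\Xi\min(\delta d,1)$.

If $\tau'_T\le mL$, then $D^v\cap[0,mL]$ blocks. So either $D^v\cap[jL,(j+1)L+R]$ blocks for some $0\le j<m$, or a minimal blocking set of diameter larger than $R$ starts in $[0,mL]$. The first $m$ events are increasing in the marks and decreasing in the arrows. Harris' inequality and Lemma~\ref{l:count} give
$$
\P[\tau'_T>mL]\ge(1-\bar p)^m-Cm\bar p\,\frac{\min(\delta d,1)}R .
$$
Summing over $1\le m\le\lceil2\log\lambda/\bar p\rceil$, we obtain
$$
\E[\tau'_T]\ge\frac L{\bar p}\Big(1-\bar p-\delta^2-\frac{C\log^2\lambda}R\min(\delta d,1)\Big).
$$
Thus $r(T)\le\delta Z\,\Xi\,(1+o(\min(\delta d,1)))$. This proves (1) and the upper bound in (2).
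\end{proof}

\section{Comparison with the segment}\label{s:end}

Let $s_m=u_B$, where $B$ is a segment with $m$ vertices rooted at an endpoint, and let $s_0=1$. By Lemma~\ref{l:rearr},
\begin{equation}\label{e:slow}
s_m\ge2\delta(1-2\delta)s_{m-1}.
\end{equation}
So \eqref{e:cond} holds with $z=s_m$ and $Z=s_{m-1}$. By induction, this branch is $s_m$-tame. Then \eqref{e:lead} gives $s_m\le3\delta s_{m-1}$, and hence $s_m\le(3\delta)^m$.

Let $a,b\ge1$. We apply Proposition~\ref{p:vertex}(2) to $P_{a+b+1}$, first at an endpoint and then at the vertex with $a$ vertices on one side. Uniformly in $a$ and $b$,
\begin{equation}\label{e:path}
r(P_{a+b+1})=\delta s_{a+b}\,e^{-3\delta/2+o(\delta)}=\delta s_as_b\,e^{-\delta/4+o(\delta)}.
\end{equation}
Consequently,
\begin{equation}\label{e:glue}
s_{a+b}=s_as_b\,e^{5\delta/4+o(\delta)}\ge s_as_b\,e^{49\delta/40}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
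For a tree $T$, let $\ell(T)$ be the number of leaves. For a branch $B$, let $\ell(B)$ be the number of vertices without children, and put
$$
z_B=s_{|B|}\,e^{-\delta(\ell(B)-1)/2}.
$$
Fix $\delta$ below a small absolute constant. We prove the following two statements by induction on $n\ge2$.
\begin{enumerate}
\item[(a)] If $T$ is a tree with $n$ vertices other than a segment, then
$$
r(T)\le r(P_n)\,e^{-\delta(\ell(T)-2)/2-\delta/10}.
$$
\item[(b)] Every branch $B$ with $n-1$ vertices is $z_B$-tame.
\end{enumerate}
Note first that if $B_1,\dots,B_d$ are $d\ge1$ branches with $m$ vertices in total, and $\sum_i\ell(B_i)=\ell$, then \eqref{e:glue} gives
\begin{equation}\label{e:Z}
\prod_iz_{B_i}\le s_m\,e^{-\delta(\ell-1)/2}\,e^{-29\delta(d-1)/40}.
\end{equation}

To prove (a), pick a vertex of degree $d\ge3$. Its branches are $z_{B_i}$-tame by induction. Proposition~\ref{p:vertex} gives $r(T)\le\delta e^{\delta\bar\phi(d)}\prod_iz_{B_i}$, with $\bar\phi(3)=11/40$ and $\bar\phi(d)=d/5$ for $d\ge4$. Here we used part (2) for the finitely many $d<d_1$, together with $\phi(3)=1/4$ and $\phi(d)<d/5$ for $d\ge4$. By \eqref{e:path}, $r(P_n)\ge\delta s_{n-1}e^{-61\delta/40}$. With \eqref{e:Z}, we obtain
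$$
\frac{r(T)}{r(P_n)}\le e^{-\delta(\ell(T)-2)/2}\exp\Big(\delta\Big(\bar\phi(d)+\frac{70-29d}{40}\Big)\Big).
$$
The quantity $\bar\phi(d)+(70-29d)/40$ equals $-3/20$ for $d=3$ and is at most $-7/20$ for $d\ge4$. This proves (a).

Statement (b) is already known when $\ell(B)=1$, so assume that $\ell(B)\ge2$. The $d\ge1$ sub-branches of $B$ are tame by induction. By \eqref{e:Z} and \eqref{e:slow},
$$
2\delta e^{\delta d/10}\prod_iz_{B_i}\le\frac{e^{\delta/10}}{1-2\delta}\,z_B.
$$
So \eqref{e:cond} holds, and $B$ satisfies (T2) and (T3) with $z=z_B$. In particular $u_B\le2z_B$, so $B$ is $2z_B$-tame.

It remains to check (T1). Let $T$ be the tree formed by $B$ and its base. It has $n$ vertices and $\ell(B)+1\ge3$ leaves. Apply Proposition~\ref{p:vertex}(2) at the base, then (a), then \eqref{e:path}:
$$
\delta u_B\Big(1-\frac{3\delta}2\Big)-o(\delta^2z_B)\le r(T)\le\delta z_B\,e^{-3\delta/2-\delta/10+o(\delta)}.
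$$
The error terms are uniform in $B$. Hence $u_B\le z_B$, and the induction is complete.

Since $\E[\tau_T]=\delta/r(T)$, statement (a) proves the theorem for trees. If $T$ is a spanning tree of $G$, the graphical construction gives $\tau_G\ge\tau_T$. If $G$ has an extra edge $\{x,y\}$, this inequality is strict with positive probability: it suffices that $x$ be the last infected vertex, and that it transmit to $y$ and then recover before anything else happens. The general case follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
By \eqref{e:glue}, the sequence $\log s_m$ is superadditive. By \eqref{e:path}, $\frac1m\log s_m$ converges to $-\gamma(\lambda)$. Fekete's lemma gives $s_m\le e^{-\gamma(\lambda)m}$ for all $m$. For $n\ge3$, \eqref{e:path} then yields
$$
\E[\tau_{P_n}]\ge1/s_{n-1}\ge e^{\gamma(\lambda)(n-1)}.
$$
For a branch with one vertex, a direct computation gives
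\begin{equation}\label{e:s1}
s_1=1-(1+\delta)^{-2}=2\delta e^{-3\delta/2+o(\delta)}.
\end{equation}
So \eqref{e:glue} gives $s_{m+1}/s_m=2\delta e^{-\delta/4+o(\delta)}$ uniformly in $m\ge1$, which is the expansion of $\gamma(\lambda)$. This expansion also covers the cases $n\le2$, since $\E[\tau_{P_1}]=1$ and $\E[\tau_{P_2}]=(\lambda+3)/2$.

The bounds for general $G$ follow from Theorem~\ref{t:main} and \eqref{e:attr}. The claim about \eqref{e:mmvy} holds because $P_n\in\Lambda(n,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exp}]
When the degrees are at most $d$ and $\delta$ is small in terms of $d$, Lemma~\ref{l:rearr} shows that \eqref{e:cond} holds with $z=u_B$ and $z_i=u_{B_i}$. By induction, every branch $B$ with these degrees is $u_B$-tame, and $u_B\le(3\delta)^{|B|}$ by \eqref{e:lead}. So at every vertex $v$ of $T$, Proposition~\ref{p:vertex}(2) reads
\begin{equation}\label{e:fact}
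-\log\E[\tau_T]=\sum_i\log u_{B_i}+\delta\phi(\deg v)+o(\delta).
\end{equation}
Let $B$ be a branch with root $w$ and $|B|\ge2$. Apply \eqref{e:fact} to the tree formed by $B$ and its base, once at the base and once at $w$. With \eqref{e:s1}, this gives
$$
\log u_B=\sum_i\log u_{B_i}+\log(2\delta)+\delta\phi(\deg w)+o(\delta),
$$
where the sum runs over the sub-branches of $B$. By \eqref{e:s1}, the same holds when $|B|=1$. Inserting this repeatedly into \eqref{e:fact} proves the theorem.
\end{proof}

\begin{rem}\label{r:nocoupling}
Theorem~\ref{t:main} cannot be strengthened to a stochastic domination. Let $T$ be the star with three leaves. For any fixed $\lambda>0$, as $t\to0$,
$$
\P[\tau_T\le t]-\P[\tau_{P_4}\le t]=\frac{\lambda^2t^6}{180}+O(t^7).
$$
To see this, decompose according to the number of recoveries in $[0,t]$. Configurations with five or more recoveries contribute equally for the two trees, up to $O(t^7)$, because both trees have three edges. Configurations with one recovery per vertex contribute
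$$
t^4e^{-4t}\,\E\Big[\exp\Big(-\lambda t\sum_{\{x,y\}\in E}|U_x-U_y|\Big)\Big],
$$
where the $U_x$ are independent and uniform on $[0,1]$. The terms of two adjacent edges have covariance $1/180$, and the star has one more pair of adjacent edges than the segment.
\end{rem}

\end{document}
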